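\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=28truemm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gs}{\nabla_{S^2}}
\newcommand{\ds}{\operatorname{div}_{S^2}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\br}{b_{\mathrm{res}}}
\newcommand{\Nz}[1]{\|#1\|_{0,\eps}}
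\newcommand{\No}[1]{\|#1\|_{1,\eps}}

\begin{document}

\title[Navier--Stokes equations in a rotating thin shell]{Thin-film limit of the Navier--Stokes equations in a spherical shell for every rotation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the thin-film limit of the Navier--Stokes equations with viscosity $\nu$ in a spherical shell of thickness $\eps$ with perfect slip, under no restriction on the rotation rate $\beta/2$.
The rotating Navier--Stokes equations on the sphere approximate the flow if and only if $\beta\eps^2/\nu\to0$.
If this number has a finite positive limit, the limit equations acquire an explicit additional dissipative and dispersive term.
If it tends to infinity, every Rossby--Haurwitz wave that is neither zonal nor sectoral is absorbed in a vanishing time, and the zonal flow diffuses with viscosity $\nu/\sin^2(\text{latitude})$.
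These limits hold for Leray--Hopf solutions with large, ill-prepared data, uniformly for $t\geq\delta>0$.
In a range of rotation rates we also prove that the absorbed waves decay on the time scale $(\beta\eps^2)^{-1}$ predicted by Huthnance in 1978.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting and main results}
Fix $\nu>0$ and put $\Omega_\eps:=\{x\in\mathbb{R}^3\mid 1<|x|<1+\eps\}$.
In a frame rotating with angular velocity $(\beta/2)e_3$, $\beta\geq0$, a viscous fluid which slips freely along the walls of $\Omega_\eps$ obeys
\begin{equation}\label{E:NS}
\left\{
\begin{aligned}
&\partial_tu^\eps+(u^\eps\cdot\nabla)u^\eps+\beta e_3\times u^\eps-\nu\Delta u^\eps+\nabla p^\eps=f^\eps,\quad \dv u^\eps=0\quad\text{in }\Omega_\eps,\\
&u^\eps\cdot n=0,\quad [D(u^\eps)n]\times n=0\quad\text{on }\partial\Omega_\eps,\qquad u^\eps|_{t=0}=u_0^\eps,
\end{aligned}
\right.
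\end{equation}
where $n$ is the outward unit normal and $D(u)$ is the symmetric part of $\nabla u$.
For $y\in S^2$ write $\mu:=y_3$ for the sine of the latitude, $P:=I-y\otimes y$, $Jv:=y\times v$, and $R:=e_3\times y$.
The standard two-dimensional model for \eqref{E:NS} is the barotropic system
\begin{equation}\label{E:NS2}
\partial_tv+\nabla_vv+\beta\mu Jv-2\nu P\ds D_{S^2}(v)+\gs q=f,\quad \ds v=0,\quad v|_{t=0}=v_0
\end{equation}
for a tangential field $v$ on $S^2$, with $D_{S^2}(v)$ the symmetric part of $P(\gs v)P$.

For $\beta=0$, Miura \cite{Miu25} showed that \eqref{E:NS2} approximates all Leray--Hopf solutions of \eqref{E:NS} with well-prepared data, with an error $O(\eps)$.
The geophysical use of \eqref{E:NS2}, however, concerns large $\beta$.
Our aim is to decide for which $\beta=\beta_\eps$ the model is correct, and to find the correct one in the remaining cases.
The answer depends on the inverse Ekman number
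\[
\lambda_\eps:=\beta\eps^2/\nu.
\]

Let $\cH$ be the space of tangential solenoidal $L^2$ fields on $S^2$, and $\cH_\eps$ the space of solenoidal $L^2$ fields on $\Omega_\eps$ with zero normal trace.
Their intersections with $H^1$ are called $\cV$ and $\cV_\eps$.
On $S^2$ we write $(\cdot,\cdot)$, $\|\cdot\|$, and $\|\cdot\|_1$ for the $L^2$ product and the $L^2$ and $H^1$ norms.
On $\Omega_\eps$ we normalize by $\iota:=\int_1^{1+\eps}r^4\,dr=\eps+O(\eps^2)$ and set
\[
\langle u,w\rangle:=\frac1\iota\int_{\Omega_\eps}u\cdot\overline{w}\,dx,\qquad \Nz{u}^2:=\langle u,u\rangle,\qquad \No{u}^2:=\Nz{u}^2+\Nz{\nabla u}^2.
\]
The weighted extension $(Ev)(x):=|x|\,v(x/|x|)$ of \cite{Miu25} is then an isometry from $\cH$ into $\cH_\eps$.
Its adjoint $M\colon\cH_\eps\to\cH$ is a radial average.
Throughout the paper $A>0$ is fixed but arbitrary, $\eps$ is at most the absolute constant $\eps_0$ of Lemma \ref{L:Korn}, and the data $u_0^\eps,f^\eps\in\cH_\eps$ and $v_0,f\in\cH$ satisfy
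\begin{equation}\label{E:Data}
\Nz{u_0^\eps},\ \Nz{f^\eps},\ \|v_0\|,\ \|f\|\leq A,\qquad \int_{\Omega_\eps}x\times f^\eps\,dx=0,\quad \int_{S^2}y\times f\,dy=0.
\end{equation}
Thus the forces are stationary and exert no torque.
Leray--Hopf solutions are understood in the sense of Definition \ref{D:LH}.

\begin{theorem}\label{T:Diff}
Let $u^\eps$ be a Leray--Hopf solution to \eqref{E:NS} and $v$ the weak solution to \eqref{E:NS2}.
For every $T>0$ there is a constant $c_T$, depending only on $T$, $\nu$, and $A$, such that
\begin{multline*}
\sup_{0\leq t\leq T}\Nz{u^\eps-Ev}^2+\int_0^T\No{u^\eps-Ev}^2\,dt\\
\leq c_T\bigl(\Nz{u_0^\eps-Ev_0}^2+\|Mf^\eps-f\|^2+\eps^2+\lambda_\eps^2\bigr).
\end{multline*}
\end{theorem}

To describe faster rotation we need the Rossby--Haurwitz waves.
Let $Y_l^m$ be the orthonormal spherical harmonics, $\mathbb{L}$ the Helmholtz--Leray projection on $S^2$, and $Cv:=\mathbb{L}(\mu Jv)$.
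The complexification of $\cH$ has the orthonormal basis
\begin{equation}\label{E:RH}
\phi_{lm}:=\frac{J\gs Y_l^m}{\sqrt{l(l+1)}},\qquad C\phi_{lm}=-i\sigma_{lm}\phi_{lm},\quad \sigma_{lm}:=\frac{m}{l(l+1)}\qquad(l\geq1,\ |m|\leq l).
\end{equation}
The field $\phi_{lm}$ is called \emph{zonal} if $m=0$ and \emph{sectoral} if $|m|=l$.
Let $U(s):=e^{-sC}$, and let $\Pi_\sigma$ be the orthogonal projection onto $\ker(C+i\sigma)$.
The range of $\Pi_0$ consists of the zonal flows $\omega(\mu)R$.
The viscous, convective, and resonant convective forms are
\begin{gather*}
a(v,\phi):=2(D_{S^2}(v),D_{S^2}(\phi)),\qquad b(v,w,\phi):=(\nabla_vw,\phi),\\
\br(v,w,\phi):=\sum_{\sigma,\sigma'}b(\Pi_\sigma v,\Pi_{\sigma'}w,\Pi_{\sigma+\sigma'}\phi).
\end{gather*}
The last one is defined on finite combinations of the $\phi_{lm}$ and extended by continuity.

The new term in the limit equations is built from
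\[
F\phi:=2(\mu J\phi-C\phi)+\gs(\phi\cdot R),\qquad
g(\xi):=\sum_{j\geq1\text{ odd}}\frac{8}{(j\pi)^4(j^2\pi^2+i\xi)},
\]
and the pointwise orthogonal projections $P_\pm:=(1\mp iJ)/2$ onto the eigenspaces $J=\pm i$.
For $0\leq\lambda<\infty$ we put $\cH^\lambda:=\cH$, $\cV^\lambda:=\cV$, and
\begin{equation}\label{E:dlam}
d_\lambda(z,\phi):=\lambda^2\sum_\sigma\sum_\pm\bigl(g(\lambda(\sigma\pm\mu))P_\pm F\Pi_\sigma z,\ P_\pm F\Pi_\sigma\phi\bigr).
\end{equation}
For $\lambda=\infty$ we let $\cH^\infty$ be the closed span of the zonal and sectoral $\phi_{lm}$.
For $z=\omega(\mu)R+\sum_{m\neq0}\alpha_m\phi_{|m|m}$ we set
\begin{equation}\label{E:dinf}
d_\infty(z,z):=2\pi\int_{-1}^1\frac{(1-\mu^2)^3}{\mu^2}|\omega'|^2\,d\mu+\sum_{m\neq0}(|m|-1)^2|\alpha_m|^2,
\end{equation}
which defines a Hermitian form on $\cV^\infty:=\{z\in\cH^\infty\cap\cV\mid d_\infty(z,z)<\infty\}$.
For each $\lambda\in[0,\infty]$ the limit problem is to find $z(t)\in\cV^\lambda$ such that, for all $\phi\in\cV^\lambda$,
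\begin{equation}\label{E:Lim}
\frac{d}{dt}(z,\phi)+\nu(a+d_\lambda)(z,\phi)+\br(z,z,\phi)=(\Pi_0f,\phi),\qquad (z(0),\phi)=(v_0,\phi).
\end{equation}
It has a unique global weak solution (Proposition \ref{P:Lim}).
Our main result is the following.

\begin{theorem}\label{T:Limit}
Let $\eps\to0$ along a sequence, and suppose that
\[
\beta=\beta_\eps\to\infty,\qquad \lambda_\eps\to\lambda\in[0,\infty],\qquad Mu_0^\eps\rightharpoonup v_0,\quad Mf^\eps\rightharpoonup f\quad\text{weakly in }\cH.
\]
Let $u^\eps$ be any Leray--Hopf solutions to \eqref{E:NS} and let $z$ solve \eqref{E:Lim}.
Then
\[
\lim_{\eps\to0}\ \sup_{t\geq\delta}\Nz{u^\eps(t)-EU(\beta t)z(t)}=0\qquad\text{for every }\delta>0.
\]
\end{theorem}

The initial data need not be close to two-dimensional fields, and $\beta_\eps$ may grow arbitrarily fast.
By Proposition \ref{P:Lim}, the zonal part $\Pi_0z=\omega(\mu,t)R$ of the limit solves the linear equation
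\begin{equation}\label{E:Zonal}
\partial_t\omega=\frac{\nu}{1-\mu^2}\,\partial_\mu\bigl((1-\mu^2)^2\kappa_\lambda(\mu)\,\partial_\mu\omega\bigr)+f_0,\qquad \Pi_0f=f_0(\mu)R,
\end{equation}
where $\kappa_\lambda(\mu):=1+\lambda^2(1-\mu^2)\re g(\lambda\mu)$ increases from $\kappa_0=1$ to $\kappa_\infty:=\mu^{-2}$.
For $\lambda=\infty$ only the sectoral waves survive, and their amplitudes satisfy
\begin{equation}\label{E:Sect}
|\alpha_m(t)|=e^{-\nu(|m|-1)(2|m|+1)t}|\alpha_m(0)|.
\end{equation}
In particular, the condition $\lambda_\eps\to0$ furnished by Theorem \ref{T:Diff} is necessary.

\begin{corollary}\label{C:Sharp}
Let $f^\eps=0$, $f=0$, $v_0=\phi_{20}$, and $u_0^\eps=Ev_0$.
For any $T>0$ and any rotation rates $\beta_\eps\geq0$, the solutions of \eqref{E:NS} and \eqref{E:NS2} satisfy $\sup_{t\leq T}\Nz{u^\eps-Ev}\to0$ if and only if $\lambda_\eps\to0$.
\end{corollary}

The last theorem quantifies the disappearance of the other waves.

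\begin{theorem}\label{T:Abs}
Let $1\leq|m|<l$ and $d_{lm}(\lambda):=d_\lambda(\phi_{lm},\phi_{lm})$.
Then
\begin{equation}\label{E:gamma}
\gamma_{lm}:=\lim_{\lambda\to\infty}\frac{\re d_{lm}(\lambda)}{\lambda}=\frac{\pi^2}{6}\sum_\pm|P_\pm F\phi_{lm}|^2\Big|_{\mu=\mp\sigma_{lm}}>0.
\end{equation}
Let $u^\eps$ be a Leray--Hopf solution to \eqref{E:NS} and $\alpha(t):=(Mu^\eps(t),\phi_{lm})$.
With a constant $c$ depending only on $l$, $\nu$, and $A$,
\begin{equation}\label{E:AbsL2}
\sup_{t\geq0}\int_t^{t+1}|\alpha(s)|^2\,ds\leq c\,(\lambda_\eps^{-1}+\eps^{1/2})\qquad\text{if }\lambda_\eps\geq1.
\end{equation}
If $1\leq\lambda_\eps\leq\eps^{-1/2}$, then moreover
\begin{equation}\label{E:AbsExp}
\sup_{t\geq0}\bigl|\alpha(t)-e^{(i\beta\sigma_{lm}-\nu d_{lm}(\lambda_\eps))t}\alpha(0)\bigr|\leq c\,(\lambda_\eps^{-1/2}+\eps\lambda_\eps^2).
\end{equation}
\end{theorem}

Hence, for $\eps^{-2}\ll\beta\ll\eps^{-5/2}$, we have $|\alpha(t)|=e^{-\gamma_{lm}\beta\eps^2t}|\alpha(0)|+o(1)$ uniformly in $t\geq0$.
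This decay rate does not involve the viscosity.

\begin{remark}
Rigid rotations satisfy the slip conditions.
A change of frame therefore turns the unforced systems \eqref{E:NS} and \eqref{E:NS2} into those of \cite{Miu25}, with $(\beta/2)e_3\times x$ added to the data.
Seen this way, Corollary \ref{C:Sharp} says that the approximation of \cite{Miu25} survives an added rigid rotation of size $o(\eps^{-2})$ and no more.
\end{remark}

\subsection{Idea of proof}
Write $x=ry$, $r=1+\eps\zeta$, and let $\cS u:=r\partial_r(Pu/r)$ be the radial shear.
The energy inequality bounds $\cS u^\eps$ in $L^2$, uniformly in $\beta$, but does not make it small.
An exact identity (Lemma \ref{L:Cor}) shows that the Coriolis force acts on $Mu^\eps$ through the term $\beta C$ of \eqref{E:NS2} and through one other term, which is $\beta\eps^2$ times a moment of the shear.
Inserting this in the weak-strong argument of \cite{Miu25} gives Theorem \ref{T:Diff}.

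When $\lambda_\eps$ is not small, the shear has to be computed.
Formally, a wave $\phi$ of frequency $\beta\sigma$ drives a shear $S$ with
\begin{equation}\label{E:Cell}
(i\sigma+\mu J)S-\lambda_\eps^{-1}\partial_\zeta^2S=-F\phi,\qquad S|_{\zeta=0,1}=0,
\end{equation}
and its feedback is $d_\lambda$.
We cannot expand a weak solution, so we correct the test functions instead, in the spirit of \cite{Eva89}.
The fast oscillations are then removed by the filtering method of \cite{Sch94}; see also \cite{CDGG06}.

The matrix $i\sigma+\mu J$ is singular at the \emph{critical latitudes} $\mu=\pm\sigma$.
As $\lambda_\eps\to\infty$, the solution of \eqref{E:Cell} stays bounded in $L^2$ only if the resonant component of $F\phi$ vanishes there.
For $m\neq0$ we show, by a Riccati argument for Legendre functions, that this happens only for sectoral waves (Lemma \ref{L:Crit}).
All other waves are thus strongly damped, and we prove this for arbitrarily large $\beta$ by using \eqref{E:Cell} with $\lambda_\eps$ replaced by $\min\{\lambda_\eps,\eps^{-1/2}\}$.
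The surviving fields extend to exact inviscid modes of the shell, which serve as test functions however fast the rotation is.

\subsection{Literature overview}
The theory of the Navier--Stokes equations in thin domains goes back to Raugel and Sell \cite{RauSel93}.
Thin-film limits were obtained for spherical shells in \cite{TemZia97}, for flat domains with Navier conditions in \cite{IfRaSe07}, and around general closed surfaces in \cite{Miu20}.
The influence of the wall conditions on the limiting viscous operator is examined in \cite{WanBra26}.
Fast rotation plays no role in these works.
From \cite{Miu25} we borrow the extension $E$, the average $M$, and the comparison of two weak solutions.

Fast rotation in the model \eqref{E:NS2}, with the Hodge Laplacian as viscous term, was studied by Wirosoetisno \cite{Wir15}, who proved that the flow becomes nearly zonal and that the attractor collapses to a point.
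For the shell, the closest rigorous result we know is due to Cheng and Mahalov \cite{CheMah15}: time averages of the radially averaged flow are close to zonal flows.
Time averaging removes the waves, and that estimate does not say which equation the zonal flow obeys.

Several of the phenomena proved here were anticipated by formal or numerical work.
Stewartson and Rickard \cite{SteRic69} found that the thin-shell expansion of the waves \eqref{E:RH} is singular at the critical latitudes, and Walton \cite{Wal75} considered the effect of small viscosity.
From an asymptotic analysis of the linear initial value problem, Huthnance \cite{Hut78} concluded that the waves lose their energy at these latitudes on the time scale $(\beta\eps^2)^{-1}$.
The exact modes of Lemma \ref{L:Modes} are classical \cite{Gre68,RiGeVa01}, and the factor in \eqref{E:Sect} is known from the viscous damping of stellar $r$-modes \cite{LiOwMo98}.
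L\"optien et al.\ \cite{Lop18} detected only sectoral Rossby waves in the Sun and proposed, on the basis of simulations in a free-slip shell, that the others are more strongly damped.

To our knowledge, the sharp threshold, the limit equations \eqref{E:Lim} for $\lambda>0$, and a proof that \emph{every} non-sectoral wave is absorbed are new.
We stress that $\nu$ is fixed and the fluid is homogeneous.
The inviscid form of Huthnance's prediction is not addressed.

\subsection{Organization of the paper}
Section \ref{S:Pre} contains the computations on the sphere, and Section \ref{S:Weak} treats weak solutions and the limit problem.
The equations for the average and the shear are derived in Section \ref{S:Ave}.
Theorems \ref{T:Diff} and \ref{T:Abs} are proved in Sections \ref{S:Diff} and \ref{S:Abs}, and Theorem \ref{T:Limit} and Corollary \ref{C:Sharp} in Section \ref{S:Glob}.

\section{Preliminaries}\label{S:Pre}

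\subsection{Basic notations}
Constants $c$, and those implicit in $O(\cdot)$, may depend on $\nu$, $A$, and a fixed test field such as $\phi_{lm}$.
They never depend on $\eps$, $\beta$, $t$, or the parameter $\Lambda$ below.
Solutions are real and test fields may be complex; all forms are conjugate-linear in their last argument.
We identify $\Omega_\eps$ with $Q:=S^2\times(0,1)$ by $x=ry$, $r=1+\eps\zeta$, so that $\iota^{-1}dx=(1+O(\eps))\,dy\,d\zeta$.
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ are also used for $L^2(Q)$, a function on $S^2$ being regarded as independent of $\zeta$.
We put $k(\zeta):=\zeta(1-\zeta)/2$.

\subsection{Unit sphere}
If $\vartheta$ is the longitude, then $\gs\mu=JR$, $|R|^2=1-\mu^2$, and $R\cdot\gs=\partial_\vartheta$.
Integration by parts gives $(\mu J(J\gs Y),J\gs Y')=(Y,\partial_\vartheta Y')$ for smooth functions $Y,Y'$, which proves the formula for $C$ in \eqref{E:RH}.
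We recall that, for $v\in\cV$,
\begin{equation}\label{E:Spec}
a(v,\phi_{lm})=(l-1)(l+2)(v,\phi_{lm}),\qquad \|v\|_1^2=3\|v\|^2+a(v,v).
\end{equation}
So $U(s)$ is an isometry of both $\cH$ and $\cV$, and the $\Pi_\sigma$ are orthogonal in both.
Let $K$ be the orthogonal projection onto the fields of degree $l=1$, which are the rigid rotations.
The last two conditions in \eqref{E:Data} mean that $KMf^\eps=Kf=0$.

For real $v\in\cV$ and real tangential $w,\phi\in H^1$, integration by parts and Ladyzhenskaya's inequality give $b(v,w,\phi)=-b(v,\phi,w)$ and
\begin{equation}\label{E:b}
|b(v,w,\phi)|\leq c\bigl(\|v\|\|v\|_1\|w\|\|w\|_1\bigr)^{1/2}\|\phi\|_1,\qquad |b(v,w,\phi)|\leq c\|v\|\|w\|\|\phi\|_{C^1}.
\end{equation}
We have $\|F\phi\|\leq c\|\phi\|_1$, and on the range of $\Pi_\sigma$ the operator $F$ coincides with
\[
F_\sigma\phi:=2(i\sigma+\mu J)\phi+\gs(\phi\cdot R).
\]
For zonal flows, direct differentiation yields
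\begin{equation}\label{E:ZF}
F(\omega R)=(1-\mu^2)\omega'JR,\qquad a(\omega R,\omega R)=2\pi\int_{-1}^1(1-\mu^2)^2|\omega'|^2\,d\mu.
\end{equation}

\subsection{Thin spherical shell}
Decompose a field on $\Omega_\eps$ as $u=u_\tau+u_ny$ with $u_\tau=Pu$, and recall that $\cS u=r\partial_r(u_\tau/r)$.
From $\nabla u=y\otimes\partial_ru+r^{-1}\gs u$ we get
\begin{equation}\label{E:Polar}
\begin{gathered}
\dv u=r^{-2}\partial_r(r^2u_n)+r^{-1}\ds u_\tau,\qquad PD(u)P=r^{-1}(D_{S^2}(u_\tau)+u_nP),\\
2PD(u)y=\cS u+r^{-1}\gs u_n,\qquad \partial_r(ru_\tau)=r\cS u+2u_\tau.
\end{gathered}
\end{equation}
Also,
\begin{equation}\label{E:e3}
(e_3\times u)_\tau=\mu Ju_\tau+u_nR,\qquad (e_3\times u)_n=-u_\tau\cdot R.
\end{equation}
Applying Ladyzhenskaya's inequality on each sphere $|x|=r$, we obtain
\begin{equation}\label{E:Lad}
\langle|h|,|u|^2\rangle\leq c\|h\|\,\Nz{u}\No{u},\qquad h\in L^2(S^2),\ u\in H^1(\Omega_\eps)^3.
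\end{equation}

Let $\cD$ consist of the sectoral fields $\phi_{l,\pm l}$ and of the zonal flows $\omega R$ with $\omega'\in C_c^\infty((-1,1)\setminus\{0\})$.
For sectoral fields and for all zonal flows in $\cV$ we define
\[
\cS_0\phi_{l,\pm l}:=(l-1)\phi_{l,\pm l},\qquad \cS_0(\omega R):=-(1-\mu^2)\mu^{-1}\omega'R.
\]
Thus $d_\infty(z,\phi)=\sum_\sigma(\cS_0\Pi_\sigma z,\cS_0\Pi_\sigma\phi)$.

\begin{lemma}\label{L:Modes}
Let $\phi\in\cD$ and $C\phi=-i\sigma\phi$.
There is a smooth solenoidal field $\psi$ on $\{1\leq|x|\leq2\}$ such that $\psi_n=0$, the field $e_3\times\psi+i\sigma\psi$ is a gradient, and $\psi=\phi$, $\cS\psi=\cS_0\phi$ on $S^2$.
Moreover,
\begin{equation}\label{E:S0}
(i\sigma+\mu J)\cS_0\phi=-F\phi.
\end{equation}
This identity holds for all zonal $\phi\in\cV$ as well, and $FK=0$.
\end{lemma}

\begin{proof}
For $\phi=\omega R$, put $s:=(x_1^2+x_2^2)^{1/2}$ and $\psi:=\hat\omega\,e_3\times x$, where $\hat\omega:=\omega(\operatorname{sgn}(x_3)\sqrt{1-s^2})$ for $s<1$ and $\hat\omega:=\omega(0)$ for $s\geq1$.
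This field is smooth, because $x_3\neq0$ if $s<1\leq|x|$ and $\omega$ is constant near $0$.
We have $e_3\times\psi=-\nabla\int_1^s\hat\omega\,s'\,ds'$, with the sign of $x_3$ frozen in the integral.
On $S^2$, $\partial_r\hat\omega=-(1-\mu^2)\mu^{-1}\omega'$.

For $\phi=\phi_{ll}$ put $\psi:=r^l\phi$, a constant multiple of $\psi_0:=x\times\nabla h$ with $h:=(x_1+ix_2)^l$.
Since $h$ is harmonic and homogeneous, $\operatorname{curl}\psi_0=-(l+1)\nabla h$.
Also, $\operatorname{curl}(e_3\times\psi_0)=-\partial_3\psi_0=i\nabla h$.
As $\sigma=1/(l+1)$, the polynomial field $e_3\times\psi+i\sigma\psi$ is curl-free.
The case $\phi_{l,-l}$ follows by conjugation.

Every gradient $G$ satisfies $\partial_r(rG_\tau)=\gs G_n$.
For $G=e_3\times\psi+i\sigma\psi$ and $r=1$, this is \eqref{E:S0}, by \eqref{E:Polar} and \eqref{E:e3}.
For a general zonal flow, \eqref{E:S0} is \eqref{E:ZF}.
Finally, $\cS_0\phi_{1m}=0$ for $m=0,\pm1$, so $FK=0$.
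\end{proof}

\subsection{Critical latitudes}
By \eqref{E:S0}, $P_-F\phi_{ll}$ vanishes on the circle $\mu=\sigma_{ll}$.
No other wave with $m\geq1$ has this property.

\begin{lemma}\label{L:Crit}
If $1\leq m<l$, then $P_-F\phi_{lm}\neq0$ on the circle $\mu=\sigma_{lm}$.
\end{lemma}

\begin{proof}
Put $L:=l(l+1)$, $\sigma:=m/L$, and $B:=L-m(m+1)>0$.
Since $l\geq m+1$,
\begin{equation}\label{E:Small}
\sigma\leq1/6,\qquad (m+1)\sigma<1,\qquad B\sigma^2\leq(L-m^2)m^2/L^2\leq1/4.
\end{equation}
Up to a constant factor, $\phi_{lm}=J\gs Y$ with $Y=(1-\mu^2)^{m/2}q(\mu)e^{im\vartheta}$.
Here $q$ is a real polynomial of the parity of $l-m$ which solves
\[
(1-\mu^2)q''-2(m+1)\mu q'+Bq=0.
\]
Let $h:=(1-\mu^2)\partial_\mu Y=-(J\gs Y)\cdot R$.
On $\mu=\sigma$ we have $P_-(i\sigma+\mu J)=0$, and hence
\[
P_-F(J\gs Y)=-P_-\gs h=i(1-\mu^2)^{-1}\{(1-\mu^2)\partial_\mu h-mh\}P_-R.
\]
Here $P_-R\neq0$.
Legendre's equation $(1-\mu^2)\partial_\mu h=(m^2-L(1-\mu^2))Y$ shows that the expression in braces equals
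\[
(1-\mu^2)^{m/2}(1+\mu)e^{im\vartheta}\{(m^2-L(1-\mu))q-m(1-\mu)q'\}.
\]
It therefore suffices to prove that $W:=Bq(\sigma)+m(1-\sigma)q'(\sigma)\neq0$.

Suppose that $q$ is odd, and normalize $q'(0)=1$.
As long as $q'>0$ and $0\leq\mu\leq\sigma$, the function $s:=q/q'$ is nonnegative and
\[
s'=1+\frac{Bs^2-2(m+1)\mu s}{1-\mu^2}\leq1+2Bs^2,\qquad s(0)=0.
\]
Since $\sqrt{2B}\,\sigma<\pi/2$, comparison with the tangent function shows that $s$ stays bounded.
At a first zero of $q'$ it would blow up.
Hence $q,q'>0$ on $(0,\sigma]$, and $W>0$.

Suppose that $q$ is even, and normalize $q(0)=1$.
Now $s:=-q'/(Bq)$ solves
\[
s'=Bs^2+\frac{1+2(m+1)\mu s}{1-\mu^2},\qquad s(0)=0.
\]
It is positive for $\mu>0$ as long as it exists, and $q$ stays positive as long as $s$ is bounded.
Let $\varkappa:=1/(m\sigma(1-\sigma))$.
Since $\varkappa>1=s'(0)$, we have $s<\varkappa\mu$ for small $\mu>0$.
If equality first occurred at some $\mu_0\leq\sigma$, integration over $(0,\mu_0)$ would give
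\[
\varkappa\leq\frac1{1-\sigma^2}+\frac{B\varkappa^2\sigma^2}{3}+\frac{2(m+1)\varkappa\sigma^2}{3(1-\sigma^2)}.
\]
Multiplying by $m^2(1-\sigma)$ and using \eqref{E:Small}, we would obtain the contradiction
\[
L\leq\frac{m^2}{1+\sigma}+\frac{B}{3(1-\sigma)}+\frac{2m(m+1)\sigma}{3(1-\sigma^2)}<m^2+B+m=L.
\]
Thus $s(\sigma)<\varkappa\sigma$, and $W=Bq(\sigma)\{1-m(1-\sigma)s(\sigma)\}>0$.
\end{proof}

We next solve the problem adjoint to \eqref{E:Cell}.
For $\xi\in\mathbb{R}$, the solution of $(i\xi-\partial_\zeta^2)p=k$ with $p|_{\zeta=0,1}=0$ is the smooth function
\[
p(\xi,\zeta)=\sum_{j\text{ odd}}\frac{4\sin(j\pi\zeta)}{(j\pi)^3(j^2\pi^2+i\xi)},\qquad \int_0^1p(\xi,\zeta)\,d\zeta=g(\xi)=\overline{g(-\xi)}.
\]
Given $\phi=\phi_{lm}$, $\sigma=\sigma_{lm}$, and $\Lambda>0$, we define
\begin{equation}\label{E:Xi}
\Xi:=\Lambda\sum_\pm p(-\Lambda(\sigma\pm\mu),\zeta)P_\pm F\phi,\qquad
\eta:=-\mathbb{L}\int_0^1\{2(i\sigma+\mu J)\Xi+(\ds\Xi)R\}\,d\zeta.
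\end{equation}

\begin{lemma}\label{L:Xi}
The field $\Xi$ is smooth and tangential, and it vanishes at $\zeta=0,1$.
The field $\eta$ lies in the closed span of $\{\phi_{l'm}\}_{l'}$.
For $w\in\cV$,
\begin{equation}\label{E:XiEq}
-(i\sigma+\mu J)\Xi=kF\phi+\Lambda^{-1}\partial_\zeta^2\Xi,\qquad (F_\sigma w,\Xi)=(w,\eta),\qquad \Lambda(\Pi_\sigma w,\eta)=d_\Lambda(w,\phi).
\end{equation}
If $\Lambda\geq1$ and $0\leq j_1,j_2\leq2$, then
\begin{equation}\label{E:XiBd}
\|\gs^{j_1}\partial_\zeta^{j_2}\Xi\|_{L^\infty}\leq c\Lambda^{1+j_1},\qquad \|\gs^{j_1}\partial_\zeta^{j_2}\Xi\|\leq c\Lambda^{1/2+j_1},\qquad \|\eta\|_1\leq c\Lambda^{5/2}.
\end{equation}
\end{lemma}

\begin{proof}
All operations in \eqref{E:Xi} commute with rotations about $e_3$, which gives the claim on $\eta$.
The three identities follow, respectively, from $(i\sigma+\mu J)P_\pm=i(\sigma\pm\mu)P_\pm$, from integration by parts, and from $\int_0^1p\,d\zeta=g$.
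By the series for $p$, the function $\partial_\xi^{j_1}\partial_\zeta^{j_2}p$ is bounded, and its norm in $L^2(0,1)$ is at most $c(1+|\xi|)^{-1}$.
Since $\int_{-1}^1(1+\Lambda|\sigma\pm\mu|)^{-2}\,d\mu\leq2/\Lambda$ and $\mathbb{L}$ is bounded on $H^1$, we get \eqref{E:XiBd}.
\end{proof}

\section{Definition and properties of weak solutions}\label{S:Weak}

\subsection{Problem on the thin spherical shell}
We write $a_\eps(u,\psi):=2\langle D(u),D(\psi)\rangle$ and $b_\eps(u,w,\psi):=\langle(u\cdot\nabla)w,\psi\rangle$.
If $u\in\cV_\eps$, then $b_\eps(u,w,\psi)=-\langle u\otimes w,\nabla\psi\rangle$.

\begin{definition}\label{D:LH}
A Leray--Hopf solution to \eqref{E:NS} is a weakly continuous map $u^\eps\colon[0,\infty)\to\cH_\eps$ with $u^\eps(0)=u_0^\eps$ and $u^\eps\in L^2_{\mathrm{loc}}([0,\infty);\cV_\eps)$, which has the following two properties.
For every $\psi\in\cV_\eps$, in the sense of distributions,
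\begin{equation}\label{E:WF}
\frac{d}{dt}\langle u^\eps,\psi\rangle+\beta\langle e_3\times u^\eps,\psi\rangle+\nu a_\eps(u^\eps,\psi)+b_\eps(u^\eps,u^\eps,\psi)=\langle f^\eps,\psi\rangle.
\end{equation}
For $s=0$ and a.a. $s>0$ (the \emph{admissible} times), and for all $t\geq s$,
\begin{equation}\label{E:En}
\frac12\Nz{u^\eps(t)}^2+\nu\int_s^ta_\eps(u^\eps,u^\eps)\,dt'\leq\frac12\Nz{u^\eps(s)}^2+\int_s^t\langle f^\eps,u^\eps\rangle\,dt'.
\end{equation}
\end{definition}

The Coriolis force does no work, so such solutions exist by the usual Galerkin construction \cite{CDGG06,Tem01}.
If $s$ is admissible, then $u^\eps(s+\cdot)$ is again a Leray--Hopf solution.

\subsection{Problems on the unit sphere}
The weak form of \eqref{E:NS2} is
\begin{equation}\label{E:WF2}
\frac{d}{dt}(v,\phi)+\beta(Cv,\phi)+\nu a(v,\phi)+b(v,v,\phi)=(f,\phi),\qquad\phi\in\cV.
\end{equation}
By \eqref{E:Spec}, \eqref{E:b}, and the classical two-dimensional theory \cite[Chapter 3]{Tem01}, it has a unique solution in $L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$, whose norm in this space is bounded independently of $\beta$.
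Moreover, $\partial_tv\in L^2(0,T;\cV^*)$.

\begin{lemma}\label{L:Dense}
The span of $\cD$ is dense in $\cH^\infty$, and it is dense in the Hilbert space $\cV^\infty$ with squared norm $\|z\|_1^2+d_\infty(z,z)$.
\end{lemma}

\begin{proof}
Only the zonal part of the second claim needs an argument.
The squared norm of $\omega R$ is equivalent to $\int(1-\mu^2)|\omega|^2\,d\mu+I(\omega)$, where $I(\omega):=\int(1-\mu^2)^2\mu^{-2}|\omega'|^2\,d\mu$.
By the Cauchy--Schwarz inequality, $(1-\mu^2)|\omega(\mu)-\omega(0)|^2\leq cI(\omega)$.
So it suffices to keep $\omega(0)$ fixed and approximate $\omega'$, in the weighted $L^2$ space, by functions in $C_c^\infty((-1,1)\setminus\{0\})$.
\end{proof}

\begin{proposition}\label{P:Lim}
Let $\lambda\in[0,\infty]$.
Problem \eqref{E:Lim} has a unique real solution $z$ which belongs to $L^\infty(0,T;\cH^\lambda)\cap L^2(0,T;\cV^\lambda)$ for all $T$, and $z\in C([0,\infty);\cH^\lambda)$.
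Its zonal part solves \eqref{E:Zonal} weakly, and \eqref{E:Sect} holds if $\lambda=\infty$.
There is a zonal flow $z_*$, depending only on $f$, $\nu$, and $\lambda$, such that
\begin{equation}\label{E:Relax}
\|z(t)-Kv_0-z_*\|\leq e^{-4\nu t}(\|v_0\|+\|z_*\|),\qquad t\geq0.
\end{equation}
\end{proposition}

\begin{proof}
For finite combinations of the $\phi_{lm}$, the number $\br(v,w,\phi)$ is the mean value over $s\in\mathbb{R}$ of $b(U(s)v,U(s)w,U(s)\phi)$.
Hence $\br$ inherits the antisymmetry of $b$ and the first bound in \eqref{E:b}.
It inherits the second bound when $\phi$ is an eigenfunction of $C$.
For $\lambda<\infty$ the form $d_\lambda$ is bounded on $\cV$, since $g$ is bounded and $\sum_\sigma\|F\Pi_\sigma z\|^2\leq c\|z\|_1^2$.
It is real on real fields, since conjugation exchanges the terms $(\sigma,\pm)$ and $(-\sigma,\mp)$ of \eqref{E:dlam}, and it is nonnegative on them since $\re g>0$.
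Thus, for every $\lambda\in[0,\infty]$, the form $a+d_\lambda+(\cdot,\cdot)$ is bounded and coercive on $\cV^\lambda$.
Existence, uniqueness, continuity, and the energy equality now follow exactly as for \eqref{E:WF2}.

We claim that
\begin{equation}\label{E:Null}
\br(z,z,\phi)=0\quad\text{if $\phi$ is zonal or of degree one.}
\end{equation}
If $\phi$ is a rigid rotation, then $b(v,v,\phi)=0$ for all $v\in\cV$, and $U(s)\phi$ is again a rigid rotation.
Now let $\phi$ be zonal.
By axial symmetry, a pair $\phi_{lm},\phi_{l'm'}$ contributes only if $m+m'=0$, and resonance then forces $m=0$ or $l=l'$.
For $v=J\gs Y$, the scalar curl of $\nabla_vv$ is $J\gs Y\cdot\gs\Delta_{S^2}Y$.
It vanishes if $Y$ is zonal or an eigenfunction of $\Delta_{S^2}$, and then $\nabla_vv$ is a gradient.
By polarization, the symmetrized contribution of each such pair is zero.
This proves \eqref{E:Null}.

Taking zonal $\phi$ in \eqref{E:Lim} and using \eqref{E:Null}, \eqref{E:ZF}, and $|P_\pm JR|^2=(1-\mu^2)/2$, we obtain \eqref{E:Zonal}.
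Since $FK=0$ and $Kf=0$, taking $\phi$ of degree one gives $Kz(t)=Kv_0$.
By the Lax--Milgram theorem there is a zonal $z_*\in\cV^\lambda$ with $Kz_*=0$ and $\nu(a+d_\lambda)(z_*,\phi)=(\Pi_0f,\phi)$ for all $\phi\in\cV^\lambda$.
The field $w:=z-Kv_0-z_*$ satisfies $Kw=0$, and $\br(z,z,w)=0$ by \eqref{E:Null}.
Therefore $\frac12\frac{d}{dt}\|w\|^2=-\nu(a+d_\lambda)(w,w)\leq-4\nu\|w\|^2$, which gives \eqref{E:Relax}.

Finally, let $\lambda=\infty$.
Three sectoral waves are never resonant, since $\frac1{j+1}+\frac1{j'+1}\neq\frac1{j+j'+1}$ for $j,j'\geq1$.
Let $z_m$ be the component of $z$ in the span of $\phi_{m,\pm m}$, where $m\geq1$, and let $w:=\Pi_0z+z_m$.
Then $\br(z,z,z_m)=\br(w,w,z_m)=\br(w,w,w)=0$ by \eqref{E:Null}.
Testing \eqref{E:Lim} with $z_m$ gives \eqref{E:Sect}, because $(m-1)(m+2)+(m-1)^2=(m-1)(2m+1)$.
\end{proof}

\section{Average and extension}\label{S:Ave}

\subsection{Average}
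Lemmas \ref{L:Ave}--\ref{L:Cons} are variants of results in \cite{Miu25}, and the uniform Korn inequality goes back to \cite{LewMul11}.
We include short proofs.
We have $M=\mathbb{L}\widetilde M$, and we also use a second average $N$:
\[
\widetilde Mu:=\frac1\iota\int_1^{1+\eps}r^3u_\tau\,dr,\qquad Nu:=\Bigl(\int_1^{1+\eps}r^2\,dr\Bigr)^{-1}\int_1^{1+\eps}ru_\tau\,dr.
\]

\begin{lemma}\label{L:Ave}
If $u\in\cV_\eps$, then $Mu,Nu\in\cV$, $\|Mu\|_1\leq c\No{u}$, and
\[
\|Mu-Nu\|_1+\|Mu-\widetilde Mu\|_1+\Nz{u-EMu}+\Nz{u_n}\leq c\eps\No{u}.
\]
\end{lemma}

\begin{proof}
By \eqref{E:Polar}, $r\ds u_\tau=-\partial_r(r^2u_n)$, and $u_n$ vanishes on both walls.
So $\ds Nu=0$.
The weights in $\widetilde M$ and $N$ are both $\eps^{-1}(1+O(\eps))$, and $\mathbb{L}$ is bounded on $H^1$ and fixes $Nu$.
This gives the bounds in $\|\cdot\|_1$.
Poincar\'e's inequality in $r$, applied to $u_n$ and to $u_\tau/r-Nu$, bounds $\Nz{u_n}$ and $\Nz{u-ENu}$.
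Finally, $EM$ is the orthogonal projection onto $E\cH$.
\end{proof}

For $\phi\in\cV$ we have $E\phi\in\cV_\eps$, $\nabla E\phi=\gs\phi+y\otimes\phi$, $\cS E\phi=0$, and $D(E\phi)=D_{S^2}(\phi)$.
The last matrix is traceless, so \eqref{E:Polar} gives
\begin{equation}\label{E:aN}
a_\eps(u,E\phi)=\Bigl(\frac1\iota\int_1^{1+\eps}r^2\,dr\Bigr)a(Nu,\phi),\qquad u\in\cV_\eps.
\end{equation}

\begin{lemma}\label{L:Korn}
There is $\eps_0\in(0,1)$ such that $\No{u}^2\leq c\,(a_\eps(u,u)+\|KMu\|^2)$ for all $\eps\leq\eps_0$ and $u\in\cV_\eps$.
\end{lemma}

\begin{proof}
If $u$ is real, smooth, and tangent to the walls, then $((u\cdot\nabla)u)\cdot x=-|u|^2$ there.
Hence
\[
\int_{\Omega_\eps}\bigl(2|D(u)|^2-|\nabla u|^2-(\dv u)^2\bigr)=\int_{\partial\Omega_\eps}((u\cdot\nabla)u)\cdot n=-\int_{\Omega_\eps}\dv\Bigl(\frac{|u|^2x}{|x|^2}\Bigr).
\]
By density, $\No{u}^2\leq c(a_\eps(u,u)+\Nz{u}^2)$ on $\cV_\eps$.
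Next, \eqref{E:aN} with $\phi=Nu$ gives $a(Nu,Nu)\leq c\,a_\eps(u,u)$.
By \eqref{E:Spec} and Lemma \ref{L:Ave}, it follows that $\Nz{u}^2\leq c(a_\eps(u,u)+\|KMu\|^2+\eps^2\No{u}^2)$.
The last term is absorbed for small $\eps$.
\end{proof}

\subsection{Extension}

\begin{lemma}\label{L:Cons}
For $u,\psi\in\cV_\eps$ and $v\in\cV$,
\begin{align}
|a_\eps(u,Ev)-a(Mu,v)|&\leq c\eps\No{u}\|v\|_1,\label{E:Ca}\\
|b_\eps(Ev,Ev,\psi)-b(v,v,M\psi)|&\leq c\eps\|v\|\|v\|_1\No{\psi},\label{E:Cb}\\
|b_\eps(u,u,\psi)-b(Mu,Mu,M\psi)|&\leq c\eps\Nz{u}\No{u}\|\psi\|_{W^{1,\infty}}.\label{E:Cc}
\end{align}
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{E:aN} and Lemma \ref{L:Ave}.
Since $(Ev\cdot\nabla)Ev=r(\nabla_vv-(v\cdot v)y)$, we have $b_\eps(Ev,Ev,\psi)=b(v,v,\widetilde M\psi)-\langle r\,v\cdot v,\psi_n\rangle$.
So \eqref{E:Cb} follows from \eqref{E:b}, Ladyzhenskaya's inequality, and Lemma \ref{L:Ave}.
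For \eqref{E:Cc}, replace $u$ by $EMu$ in $b_\eps(u,u,\psi)=-\langle u\otimes u,\nabla\psi\rangle$ using Lemma \ref{L:Ave}, and apply \eqref{E:Cb}.
\end{proof}

The Coriolis term is multiplied by $\beta$, so for it we need an exact formula.

\begin{lemma}\label{L:Cor}
There is a real function $k_\eps(\zeta)=k(\zeta)+O(\eps)$, uniformly on $[0,1]$, such that
\[
\langle e_3\times u,E\phi\rangle=(CMu,\phi)-\eps^2(\cS u,k_\eps F\phi),\qquad u\in\cV_\eps,\ \phi\in\cV.
\]
\end{lemma}

\begin{proof}
By skew-symmetry, $\langle e_3\times u,E\phi\rangle-(CMu,\phi)=-\langle u,G\rangle$, where
\[
G:=e_3\times E\phi-EC\phi=r\{\mu J\phi-C\phi-(\phi\cdot R)y\}.
\]
Since $G$ is orthogonal to $E\cH$ and $\cS E=0$, we may replace $u$ by $u-ENu$ and assume $Nu=0$.
Then $\Phi(r):=\int_1^rr'u_\tau(r'y)\,dr'$ vanishes on both walls, and by \eqref{E:Polar}
\[
u=r^{-1}\partial_r\Phi-r^{-2}(\ds\Phi)y,\qquad \partial_r(r^{-2}\partial_r\Phi)=r^{-1}\cS u.
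\]
Integrating by parts in $r$ in the tangential part, and on $S^2$ in the normal part, we get
\[
\iota\langle u,G\rangle=-\int_{S^2}\int_1^{1+\eps}r\,\Phi\cdot\overline{F\phi}\,dr\,dy.
\]
Let $w(r)$ solve $\partial_r(r^{-2}\partial_rw)=-r$ with $w(1)=w(1+\eps)=0$.
Rescaling gives $w=\eps^2(k(\zeta)+O(\eps))$, and two more integrations by parts give $-\int r\Phi\,dr=\int r^{-1}w\,\cS u\,dr$.
The claim follows with $k_\eps:=w/(\eps\iota r)$.
\end{proof}

\subsection{Equation for the average}
From now on $u^\eps$ is a Leray--Hopf solution, and
\[
v^\eps:=Mu^\eps,\qquad S^\eps:=\cS u^\eps,\qquad \rho(t):=1+\No{u^\eps(t)}.
\]
Note that $\|v^\eps\|_1+\|S^\eps\|\leq c\rho$.
By \eqref{E:WF} and Lemma \ref{L:Cor}, for all $\phi\in\cV$,
\begin{multline}\label{E:Mean}
\frac{d}{dt}(v^\eps,\phi)+\beta(Cv^\eps,\phi)+\nu a_\eps(u^\eps,E\phi)+b_\eps(u^\eps,u^\eps,E\phi)\\
-\nu\lambda_\eps(S^\eps,k_\eps F\phi)=(Mf^\eps,\phi).
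\end{multline}

\begin{proposition}\label{P:Bound}
For all $t\geq0$ we have $Kv^\eps(t)=U(\beta t)Kv^\eps(0)$ and
\begin{equation}\label{E:Bound}
\Nz{u^\eps(t)}^2+\int_t^{t+1}\rho(s)^2\,ds\leq c.
\end{equation}
\end{proposition}

\begin{proof}
If $\phi$ has degree one, then $D(E\phi)=0$, $F\phi=0$, and $(Mf^\eps,\phi)=0$.
Only the first two terms of \eqref{E:Mean} remain, which proves the first claim.
The field $\tilde u:=u^\eps-EKv^\eps$ satisfies $KM\tilde u=0$, $D(\tilde u)=D(u^\eps)$, and $\langle f^\eps,\tilde u\rangle=\langle f^\eps,u^\eps\rangle$.
Moreover, $e(t):=\Nz{\tilde u(t)}^2$ differs from $\Nz{u^\eps(t)}^2$ by a constant.
So \eqref{E:En} and Lemma \ref{L:Korn} give, with some $c_1>0$,
\[
e(t)+c_1\int_s^t\No{\tilde u}^2\,dt'\leq e(s)+c(t-s)
\]
for admissible $s$ and all $t\geq s$.
In particular, $e'+c_1e\leq c$ in distributions and $\limsup_{t\to0}e(t)\leq e(0)$.
Hence $e\leq c$ almost everywhere, and everywhere by weak continuity.
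The same inequality then bounds the integral in \eqref{E:Bound}.
\end{proof}

By \eqref{E:Lad} and \eqref{E:Bound}, equation \eqref{E:Mean} implies, uniformly in $\phi\in\cV$,
\begin{equation}\label{E:Rough}
\frac{d}{dt}(v^\eps,\phi)+\beta(Cv^\eps,\phi)=O\bigl((1+\lambda_\eps)\|\phi\|_1\,\rho\bigr).
\end{equation}
For fixed $\phi=\phi_{lm}$ and $\sigma=\sigma_{lm}$, Lemma \ref{L:Cons} gives the finer relation
\begin{multline}\label{E:Fine}
\Bigl(\frac{d}{dt}-i\beta\sigma\Bigr)(v^\eps,\phi)+\nu a(v^\eps,\phi)+b(v^\eps,v^\eps,\phi)-\nu\lambda_\eps(S^\eps,kF\phi)\\
=(Mf^\eps,\phi)+O\bigl(\eps(1+\lambda_\eps)\rho\bigr).
\end{multline}

\subsection{Equation for the shear}
Let $\Xi$ be any smooth tangential field on $\overline Q$ which vanishes at $\zeta=0,1$.
By \eqref{E:Polar},
\[
\cT\Xi:=\eps r^{-1}\partial_\zeta\Xi-\eps^2r^{-2}(\ds\Xi)y\in\cV_\eps.
\]
We measure $\Xi$ by $[\Xi]_1:=\|\Xi\|+\|\gs\Xi\|$ and
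\[
[\Xi]_2:=\sup_{0\leq\zeta\leq1}\bigl(\|\partial_\zeta\Xi\|_{C^1(S^2)}+\|\partial_\zeta^2\Xi\|_{C^1(S^2)}+\eps\|\Xi\|_{C^2(S^2)}\bigr).
\]

\begin{proposition}\label{P:Shear}
Let $X(t):=-\langle u^\eps(t),\cT\Xi\rangle$.
Uniformly in $\Xi$ and $|\sigma|\leq1$,
\begin{multline}\label{E:Shear}
X'-i\beta\sigma X+\nu\lambda_\eps\bigl((i\sigma+\mu J)S^\eps+F_\sigma v^\eps,\Xi\bigr)-\nu(S^\eps,\partial_\zeta^2\Xi)\\
=O\bigl(\eps(\lambda_\eps[\Xi]_1+[\Xi]_2)\rho\bigr).
\end{multline}
\end{proposition}

\begin{proof}
We take $\psi=\cT\Xi$ in \eqref{E:WF} and write $u=u^\eps$.
For any $G\in H^1(\Omega_\eps)^3$, integration by parts in $r$ gives
\[
\langle G,\cT\Xi\rangle=-\eps^3\iota^{-1}\bigl\{(\partial_r(rG_\tau),\Xi)+(G_n,\ds\Xi)\bigr\}.
\]
By Lemma \ref{L:Ave}, $\|u_\tau-v^\eps\|+\|u_n\|\leq c\eps\rho$.
Also, $\partial_r(ru_n)=-u_n-\ds(u_\tau-v^\eps)$, so that $(\partial_r(ru_n)R,\Xi)=O(\eps[\Xi]_1\rho)$ after an integration by parts on $S^2$.
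Choosing $G=u$ and $G=e_3\times u$, and using \eqref{E:Polar} and \eqref{E:e3}, we thus find
\begin{align}
X&=\eps^2(S^\eps+2v^\eps,\Xi)+O(\eps^3[\Xi]_1\rho),\label{E:X}\\
-\langle e_3\times u,\cT\Xi\rangle&=\eps^2\bigl(\mu J(S^\eps+2v^\eps)+\gs(v^\eps\cdot R),\Xi\bigr)+O(\eps^3[\Xi]_1\rho).\notag
\end{align}
For a smooth tangential field $\Psi$ on $\overline Q$, \eqref{E:Polar} and an integration by parts in the term $\gs u_n$ give
\begin{equation}\label{E:Cross}
2\langle D(u),y\otimes\Psi\rangle=(S^\eps,\Psi)+O(\eps[\Psi]_1\rho).
\end{equation}
Pointwise, $\cT\Xi=O(\eps[\Xi]_2)$ and $\nabla\cT\Xi=y\otimes\partial_\zeta^2\Xi+O(\eps[\Xi]_2)$.
Therefore
\begin{gather*}
a_\eps(u,\cT\Xi)=(S^\eps,\partial_\zeta^2\Xi)+O(\eps[\Xi]_2\rho),\qquad \langle f^\eps,\cT\Xi\rangle=O(\eps[\Xi]_2),\\
|b_\eps(u,u,\cT\Xi)|\leq c[\Xi]_2\bigl(\Nz{u_n}\Nz{u}+\eps\Nz{u}^2\bigr)\leq c\eps[\Xi]_2\rho.
\end{gather*}
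Insert these relations in \eqref{E:WF}, use \eqref{E:X} for the term $i\beta\sigma X$, and recall that $\beta\eps^2=\nu\lambda_\eps$.
This gives \eqref{E:Shear}.
\end{proof}

Now let $\phi=\phi_{lm}$, $\sigma=\sigma_{lm}$, and let $\Xi$ and $\eta$ be given by \eqref{E:Xi} for some $\Lambda>0$.
We add \eqref{E:Fine} and \eqref{E:Shear}.
By \eqref{E:XiEq} the terms $(S^\eps,kF\phi)$ cancel, and $Z:=(v^\eps,\phi)+X$ satisfies
\begin{multline}\label{E:Key}
Z'-i\beta\sigma Z+\nu a(v^\eps,\phi)+b(v^\eps,v^\eps,\phi)+\nu\lambda_\eps(v^\eps,\eta)+\nu\Bigl(\frac{\lambda_\eps}{\Lambda}-1\Bigr)(S^\eps,\partial_\zeta^2\Xi)\\
=(Mf^\eps,\phi)+O\bigl(\eps(1+\lambda_\eps+\lambda_\eps[\Xi]_1+[\Xi]_2)\rho\bigr).
\end{multline}

\section{Difference estimate for weak solutions}\label{S:Diff}

\begin{proof}[Proof of Theorem \ref{T:Diff}]
Let $V:=Ev$ and $w:=u^\eps-V$.
For real $\psi\in\cV_\eps$, equation \eqref{E:WF2} with $\phi=M\psi$ reads
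\begin{equation}\label{E:App}
(\partial_tv,M\psi)+\beta\langle e_3\times V,\psi\rangle+\nu a_\eps(V,\psi)+b_\eps(V,V,\psi)=\langle f^\eps,\psi\rangle+\mathcal{R}(\psi),
\end{equation}
where the first term is a duality product and, by Lemma \ref{L:Cor},
\begin{multline*}
\mathcal{R}(\psi)=\nu\lambda_\eps(\cS\psi,k_\eps Fv)+\nu\{a_\eps(V,\psi)-a(v,M\psi)\}+\{b_\eps(V,V,\psi)-b(v,v,M\psi)\}\\
+(f-Mf^\eps,M\psi)-\langle f^\eps,\psi-EM\psi\rangle.
\end{multline*}
Lemmas \ref{L:Ave} and \ref{L:Cons} show that, on $(0,T)$,
\begin{equation}\label{E:Res}
|\mathcal{R}(\psi)|\leq c_T\bigl\{(\eps+\lambda_\eps)\|v\|_1+\eps+\|Mf^\eps-f\|\bigr\}\No{\psi}.
\end{equation}

By \eqref{E:Rough}, $\partial_tv^\eps\in L^2(0,T;\cV^*)$.
So both $v^\eps$ and $v$ lie in $L^2(0,T;\cV)\cap H^1(0,T;\cV^*)$, and the product rule applies to $\langle u^\eps,V\rangle=(v^\eps,v)$.
We use \eqref{E:WF} with $\psi=V$, and \eqref{E:App} with $\psi=u^\eps$ and $\psi=V$.
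The Coriolis terms cancel, and we get
\begin{align*}
\frac{d}{dt}\langle u^\eps,V\rangle+2\nu a_\eps(u^\eps,V)+b_\eps(u^\eps,u^\eps,V)+b_\eps(V,V,u^\eps)&=\langle f^\eps,u^\eps+V\rangle+\mathcal{R}(u^\eps),\\
\frac12\frac{d}{dt}\Nz{V}^2+\nu a_\eps(V,V)&=\langle f^\eps,V\rangle+\mathcal{R}(V).
\end{align*}
The two trilinear terms add up to $-b_\eps(w,V,w)$.
Combining these identities with \eqref{E:En} for $s=0$, we obtain
\[
\frac12\Nz{w(t)}^2+\nu\int_0^ta_\eps(w,w)\,ds\leq\frac12\Nz{w(0)}^2-\int_0^t\{b_\eps(w,V,w)+\mathcal{R}(w)\}\,ds.
\]
Since $\nabla V$ does not depend on $r$, \eqref{E:Lad} gives $|b_\eps(w,V,w)|\leq c\|v\|_1\Nz{w}\No{w}$.
Lemma \ref{L:Korn} gives $\No{w}^2\leq c(a_\eps(w,w)+\Nz{w}^2)$.
The theorem now follows from \eqref{E:Res} and the inequalities of Young and Gronwall, because $\int_0^T\|v\|_1^2\,dt$ is bounded independently of $\beta$.
\end{proof}

\section{Absorption of non-sectoral waves}\label{S:Abs}

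\begin{proof}[Proof of Theorem \ref{T:Abs}]
By conjugation we may assume $m\geq1$.
Let $\phi:=\phi_{lm}$ and $\sigma:=\sigma_{lm}$.
The functions $|P_\pm F\phi|^2$ are continuous and depend only on $\mu$, and
\[
\frac{\re d_{lm}(\Lambda)}{\Lambda}=2\pi\sum_\pm\int_{-1}^1\Lambda\re g(\Lambda(\sigma\pm\mu))\,|P_\pm F\phi|^2\,d\mu.
\]
The function $\re g$ is positive, and $\int_{\mathbb{R}}\re g=\pi\sum_{j\text{ odd}}8(j\pi)^{-4}=\pi/12$.
This gives the limit in \eqref{E:gamma}, which is positive by Lemma \ref{L:Crit}.
As $\re d_{lm}$ is continuous and positive on $[1,\infty)$, there is $c_0>0$ such that
\begin{equation}\label{E:Coer}
\nu\re d_{lm}(\Lambda)\geq c_0\Lambda\qquad\text{for all }\Lambda\geq1.
\end{equation}

Let $\lambda_\eps\geq1$, and choose $\Lambda:=\min\{\lambda_\eps,\eps^{-1/2}\}$ in \eqref{E:Xi}.
Since $\eps\Lambda^2\leq1$, the bounds \eqref{E:XiBd} and \eqref{E:Bound} yield
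\[
[\Xi]_1\leq c\Lambda^{3/2},\qquad \eps[\Xi]_2\leq c,\qquad \|\partial_\zeta^2\Xi\|\leq c\Lambda^{1/2},\qquad |X|\leq c\Nz{\cT\Xi}\leq c\eps\Lambda^{1/2}.
\]
Thus \eqref{E:Key} becomes
\begin{equation}\label{E:Z}
Z'-i\beta\sigma Z+\nu\lambda_\eps(v^\eps,\eta)=O(\Theta\rho),\qquad \Theta:=1+\eps\lambda_\eps\Lambda^{3/2}+\Bigl(\frac{\lambda_\eps}{\Lambda}-1\Bigr)\Lambda^{1/2}.
\end{equation}
Write $\eta=\sum_{l'\geq m}\eta_{l'}\phi_{l'm}=\eta_l\phi+\eta^\perp$.
By \eqref{E:XiEq}, $(\phi,\eta)=(F\phi,\Xi)=d_{lm}(\Lambda)/\Lambda$.
Hence
\[
\nu\lambda_\eps(v^\eps,\eta)=\Gamma\alpha+\nu\lambda_\eps(v^\eps,\eta^\perp),\qquad \Gamma:=\nu\lambda_\eps\Lambda^{-1}d_{lm}(\Lambda),
\]
where $\re\Gamma\geq c_0\lambda_\eps$ by \eqref{E:Coer} and $|\Gamma|\leq c\lambda_\eps\Lambda^{1/2}$ by \eqref{E:XiBd}.

The term with $\eta^\perp$ is nonresonant, and a second corrector removes it.
Since $m\neq0$, the numbers $\sigma_{l'm}$ with $l'\neq l$ stay at a positive distance from $\sigma$.
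So
\[
\chi:=\sum_{l'\neq l}\frac{i\eta_{l'}}{\sigma-\sigma_{l'm}}\phi_{l'm}\qquad\text{satisfies}\qquad -(C+i\sigma)\chi=\eta^\perp,\quad \|\chi\|_1\leq c\Lambda^{5/2}.
\]
By \eqref{E:Rough}, the function $Y:=(v^\eps,\chi)$ solves
\begin{equation}\label{E:Y}
Y'-i\beta\sigma Y+\beta(v^\eps,\eta^\perp)=O(\lambda_\eps\Lambda^{5/2}\rho).
\end{equation}
Put $\tilde\alpha:=Z-\eps^2Y$.
Then $|\tilde\alpha-\alpha|\leq c(\eps\Lambda^{1/2}+\eps^2\Lambda^{5/2})\leq c\eps\Lambda^{1/2}$.
Both $\eps^2\lambda_\eps\Lambda^{5/2}$ and $|\Gamma||\tilde\alpha-\alpha|$ are $O(\Theta)$.
Subtracting $\eps^2$ times \eqref{E:Y} from \eqref{E:Z}, we therefore obtain
\[
\tilde\alpha'-(i\beta\sigma-\Gamma)\tilde\alpha=O(\Theta\rho).
\]
Duhamel's formula gives
\begin{equation}\label{E:Duh}
\bigl|\alpha(t)-e^{(i\beta\sigma-\Gamma)t}\alpha(0)\bigr|\leq c\eps\Lambda^{1/2}+c\,\Theta\int_0^te^{-c_0\lambda_\eps s}\rho(t-s)\,ds.
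\end{equation}

By \eqref{E:Bound} and the Cauchy--Schwarz inequality on unit intervals, the last integral is at most $c\lambda_\eps^{-1/2}$.
If $\lambda_\eps\leq\eps^{-1/2}$, then $\Lambda=\lambda_\eps$, $\Gamma=\nu d_{lm}(\lambda_\eps)$, and $\Theta=1+\eps\lambda_\eps^{5/2}$.
This proves \eqref{E:AbsExp}.

By Minkowski's inequality, the same integral has norm at most $c\lambda_\eps^{-1}$ in $L^2$ of any time interval of length one.
For all $\lambda_\eps\geq1$ we have $\Theta\leq3\lambda_\eps\Lambda^{-1/2}$.
So \eqref{E:Duh} gives
\[
\|\alpha\|_{L^2(t,t+1)}\leq c\bigl(\lambda_\eps^{-1/2}+\eps\Lambda^{1/2}+\Lambda^{-1/2}\bigr)\leq c\Lambda^{-1/2},
\]
which implies \eqref{E:AbsL2}.
\end{proof}

\section{Global-in-time convergence}\label{S:Glob}

\subsection{Bounded time intervals}

\begin{proposition}\label{P:Local}
Under the assumptions of Theorem \ref{T:Limit}, for all $0<\delta<T<\infty$,
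\[
\lim_{\eps\to0}\ \sup_{\delta\leq t\leq T}\Nz{u^\eps(t)-EU(\beta t)z(t)}=0.
\]
\end{proposition}

\begin{proof}
As the solution of \eqref{E:Lim} is unique, we may pass to subsequences freely.
Let $\cD^\lambda$ be the basis $\{\phi_{lm}\}$ if $\lambda<\infty$, and let $\cD^\infty:=\cD$.
By Lemma \ref{L:Dense}, the span of $\cD^\lambda$ is dense in $\cV^\lambda$ and in $\cH^\lambda$.

\emph{Step 1: amplitude equations.}
Fix $\phi\in\cD^\lambda$ with $C\phi=-i\sigma\phi$.
We claim that there is a function $Z_\eps=(v^\eps,\phi)+O(\eps)$ such that
\begin{equation}\label{E:Amp}
Z_\eps'-i\beta\sigma Z_\eps+\nu a(v^\eps,\phi)+b(v^\eps,v^\eps,\phi)+\nu G_\eps=(Mf^\eps,\phi)+o(1)\rho,
\end{equation}
where
\[
G_\eps:=0\ \ (\lambda=0),\qquad G_\eps:=\lambda(v^\eps,\eta)\ \ (0<\lambda<\infty),\qquad G_\eps:=(S^\eps,\cS_0\phi)\ \ (\lambda=\infty),
\]
and $\eta$ is given by \eqref{E:Xi} with $\Lambda=\lambda$.
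For $\lambda=0$ this is \eqref{E:Fine}.
For $0<\lambda<\infty$ it is \eqref{E:Key} with $\Lambda=\lambda$.

For $\lambda=\infty$ we use the field $\psi\in\cV_\eps$ of Lemma \ref{L:Modes} in \eqref{E:WF}, and set $Z_\eps:=\langle u^\eps,\psi\rangle$.
Since $u^\eps$ is orthogonal to gradients, $\langle e_3\times u^\eps,\psi\rangle=-i\sigma Z_\eps$ exactly.
By Taylor's formula, $\psi-E\phi$ and $\gs(\psi-E\phi)$ are $O(\eps)$ in $\Omega_\eps$, while $\nabla(\psi-E\phi)=y\otimes\cS_0\phi+O(\eps)$.
In particular, $\|M\psi-\phi\|_1=O(\eps)$.
Now \eqref{E:Amp} follows from \eqref{E:Ca}, \eqref{E:Cross}, \eqref{E:Cc}, and \eqref{E:b}.

\emph{Step 2: compactness.}
The filtered average $z^\eps(t):=U(-\beta t)v^\eps(t)$ is bounded in $L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$.
Let $\tilde z$ be a weak limit.
For $\phi$ as above, $(z^\eps,\phi)=e^{-i\beta\sigma t}Z_\eps+O(\eps)$, and $e^{-i\beta\sigma t}Z_\eps$ is bounded in $H^1(0,T)$ by \eqref{E:Amp}.
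Therefore
\begin{equation}\label{E:Unif}
(z^\eps(t),\phi)\to(\tilde z(t),\phi)\quad\text{uniformly on }[0,T],\qquad (\tilde z(0),\phi)=(v_0,\phi).
\end{equation}
By density this holds for all $\phi\in\cH^\lambda$.
If $\lambda=\infty$, then \eqref{E:AbsL2} shows that $(z^\eps,\phi_{lm})\to0$ in $L^2(0,T)$ for $1\leq|m|<l$, so that $\tilde z$ takes values in $\cH^\infty$.
In all cases, every coefficient $(z^\eps,\phi_{lm})$ converges in $L^2(0,T)$.
The bound in $L^2(0,T;\cV)$ controls the tails of the expansions, so $z^\eps\to\tilde z$ strongly in $L^2(0,T;\cH)$.

\emph{Step 3: identification of the limit.}
By this strong convergence and the Riemann--Lebesgue lemma,
\begin{equation}\label{E:RL}
e^{-i\beta\sigma t}v^\eps\rightharpoonup\Pi_\sigma\tilde z\quad\text{weakly in }L^2(0,T;\cV).
\end{equation}
Likewise, in the sense of distributions on $(0,T)$,
\[
e^{-i\beta\sigma t}b(v^\eps,v^\eps,\phi)=b(U(\beta t)z^\eps,U(\beta t)z^\eps,U(\beta t)\phi)\to\br(\tilde z,\tilde z,\phi).
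\]
Indeed, the second bound in \eqref{E:b} allows us to replace $z^\eps$ first by $\tilde z$ and then by a finite part of its expansion, for which the nonresonant terms tend to zero.
Also, $e^{-i\beta\sigma t}(Mf^\eps,\phi)\to(\Pi_0f,\phi)$ in distributions.

It remains to show that $e^{-i\beta\sigma t}G_\eps\rightharpoonup d_\lambda(\tilde z,\phi)$.
For $\lambda=0$ there is nothing to prove, and for $0<\lambda<\infty$ this follows from \eqref{E:RL} and \eqref{E:XiEq}.
Let $\lambda=\infty$, and let $S_\sigma$ be a weak limit of $e^{-i\beta\sigma t}S^\eps$ in $L^2((0,T)\times Q)$.
Take any fixed $\Xi$ in \eqref{E:Shear}, so that $X=O(\eps)$.
Multiply by $(\nu\lambda_\eps)^{-1}e^{-i\beta\sigma t}$ and pass to the limit in distributions.
By \eqref{E:RL}, this gives
\[
(i\sigma+\mu J)S_\sigma=-F\Pi_\sigma\tilde z\quad\text{a.e. in }(0,T)\times Q.
\]
Since $\tilde z(t)\in\cH^\infty$, the field $\Pi_\sigma\tilde z(t)$ is zonal or a multiple of one sectoral field.
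The matrix $i\sigma+\mu J$ is invertible for $\mu\neq\pm\sigma$, so \eqref{E:S0} yields $S_\sigma=\cS_0\Pi_\sigma\tilde z$.
The case $\sigma=0$ shows that $\tilde z\in L^2(0,T;\cV^\infty)$.
Moreover, $e^{-i\beta\sigma t}G_\eps\rightharpoonup(\cS_0\Pi_\sigma\tilde z,\cS_0\phi)=d_\infty(\tilde z,\phi)$.

We now multiply \eqref{E:Amp} by $e^{-i\beta\sigma t}$ and pass to the limit.
Thus $\tilde z$ satisfies \eqref{E:Lim} for $\phi\in\cD^\lambda$, and by density for $\phi\in\cV^\lambda$.
Hence $\tilde z=z$.

\emph{Step 4: uniform strong convergence.}
By Lemma \ref{L:Ave}, $\Nz{u^\eps}^2=\|z^\eps\|^2+O(\eps^2\rho^2)$.
So, along a subsequence, $\Nz{u^\eps(s)}\to\|z(s)\|$ for a.a. $s$.
Let $t_\eps\in[\delta,T]$ and $t_\eps\to t$.
Almost every $s<t$ is admissible for all $\eps$ of the sequence, and \eqref{E:En} gives
\[
\limsup_{\eps\to0}\Nz{u^\eps(t_\eps)}^2\leq\|z(s)\|^2+c(t-s).
\]
Letting $s\to t$, we see that this upper limit is at most $\|z(t)\|^2$.
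Also, $(z^\eps(t_\eps),z(t_\eps))\to\|z(t)\|^2$ by \eqref{E:Unif} and the continuity of $z$ in $\cH^\lambda$.
Consequently,
\[
\Nz{u^\eps(t_\eps)-EU(\beta t_\eps)z(t_\eps)}^2=\Nz{u^\eps(t_\eps)}^2-2(z^\eps(t_\eps),z(t_\eps))+\|z(t_\eps)\|^2\to0.
\]
As the times $t_\eps$ were arbitrary, the proposition follows.
\end{proof}

\subsection{Large times and sharpness}

\begin{proof}[Proof of Theorem \ref{T:Limit}]
Suppose that the conclusion fails.
By Proposition \ref{P:Local}, there are a subsequence, times $t_\eps\to\infty$, and $\theta>0$ such that
\begin{equation}\label{E:Contra}
\Nz{u^\eps(t_\eps)-EU(\beta t_\eps)z(t_\eps)}\geq\theta.
\end{equation}
Fix $T\geq1$ and choose admissible times $s_\eps$ with $\tau_\eps:=t_\eps-s_\eps\in[T,T+1]$.
By \eqref{E:Bound}, the Leray--Hopf solutions $u^\eps(s_\eps+\cdot)$ have initial data bounded independently of $\eps$ and $T$.
Along a further subsequence, $v^\eps(s_\eps)\rightharpoonup\hat v_0$ in $\cH$.
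We apply Proposition \ref{P:Local} to these solutions, and then \eqref{E:Relax} with initial datum $\hat v_0$.
Since $U(s)z_*=z_*$, this gives
\[
\limsup_{\eps\to0}\Nz{u^\eps(t_\eps)-E\{U(\beta\tau_\eps)K\hat v_0+z_*\}}\leq ce^{-4\nu T}
\]
with $c$ independent of $T$.
The projection $K$ has finite rank, so Proposition \ref{P:Bound} shows that
\[
U(\beta\tau_\eps)K\hat v_0=U(\beta\tau_\eps)Kv^\eps(s_\eps)+o(1)=U(\beta t_\eps)Kv_0+o(1).
\]
On the other hand, $U(\beta t_\eps)z(t_\eps)=U(\beta t_\eps)Kv_0+z_*+o(1)$ by \eqref{E:Relax}.
Hence \eqref{E:Contra} implies $\theta\leq ce^{-4\nu T}$, which is false for large $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Sharp}]
Sufficiency follows from Theorem \ref{T:Diff}.
For every $\beta$, the solution to \eqref{E:NS2} is $v(t)=e^{-4\nu t}\phi_{20}$, and $\phi_{20}$ is a multiple of $\mu R$.
Suppose that the difference tends to zero although $\lambda_\eps\to\lambda\in(0,\infty]$ along a subsequence.
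Then $\beta_\eps\to\infty$.
As $U(s)v=v$, Theorem \ref{T:Limit} shows that $z=v$ on $(0,T]$.
If $\lambda=\infty$, this is impossible because $\mu R\notin\cV^\infty$ by \eqref{E:dinf}.
If $\lambda<\infty$, then \eqref{E:Lim} forces $d_\lambda(\phi_{20},\phi_{20})=0$, which contradicts \eqref{E:ZF} and $\re g>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDGG06} J.-Y. Chemin, B. Desjardins, I. Gallagher, and E. Grenier, \emph{Mathematical Geophysics}, Oxford University Press, 2006.

\bibitem{CheMah15} B. Cheng and A. Mahalov, Time-averages of fast oscillatory systems in three-dimensional geophysical fluid dynamics and electromagnetic effects, arXiv:1508.00633.

\bibitem{Eva89} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{Gre68} H. P. Greenspan, \emph{The Theory of Rotating Fluids}, Cambridge University Press, 1968.

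\bibitem{Hut78} J. M. Huthnance, Inertial waves and an initial-value problem for a thin spherical rotating fluid shell, \emph{J. Fluid Mech.} 86 (1978), 273--288.

\bibitem{IfRaSe07} D. Iftimie, G. Raugel, and G. R. Sell, Navier--Stokes equations in thin 3D domains with Navier boundary conditions, \emph{Indiana Univ. Math. J.} 56 (2007), 1083--1156.

\bibitem{LewMul11} M. Lewicka and S. M\"uller, The uniform Korn--Poincar\'e inequality in thin domains, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 443--469.

\bibitem{LiOwMo98} L. Lindblom, B. J. Owen, and S. M. Morsink, Gravitational radiation instability in hot young neutron stars, \emph{Phys. Rev. Lett.} 80 (1998), 4843--4846.

\bibitem{Lop18} B. L\"optien et al., Global-scale equatorial Rossby waves as an essential component of solar internal dynamics, \emph{Nature Astronomy} 2 (2018), 568--573; arXiv:1805.07244.

\bibitem{Miu20} T.-H. Miura, Navier--Stokes equations in a curved thin domain, Part III: thin-film limit, \emph{Adv. Differential Equations} 25 (2020), 457--626.

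\bibitem{Miu25} T.-H. Miura, Difference estimate for weak solutions to the Navier--Stokes equations in a thin spherical shell and on the unit sphere, arXiv:2507.06630.

\bibitem{RauSel93} G. Raugel and G. R. Sell, Navier--Stokes equations on thin 3D domains. I. Global attractors and global regularity of solutions, \emph{J. Amer. Math. Soc.} 6 (1993), 503--568.

\bibitem{RiGeVa01} M. Rieutord, B. Georgeot, and L. Valdettaro, Inertial waves in a rotating spherical shell: attractors and asymptotic spectrum, \emph{J. Fluid Mech.} 435 (2001), 103--144.

\bibitem{Sch94} S. Schochet, Fast singular limits of hyperbolic PDEs, \emph{J. Differential Equations} 114 (1994), 476--512.

\bibitem{SteRic69} K. Stewartson and J. A. Rickard, Pathological oscillations of a rotating fluid, \emph{J. Fluid Mech.} 35 (1969), 759--773.

\bibitem{Tem01} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, 2001.

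\bibitem{TemZia97} R. Temam and M. Ziane, Navier--Stokes equations in thin spherical domains, \emph{Contemp. Math.} 209 (1997), 281--314.

\bibitem{Wal75} I. C. Walton, On waves in a thin rotating spherical shell of slightly viscous fluid, \emph{Mathematika} 22 (1975), 46--59.

\bibitem{WanBra26} Z.-W. Wang and S. L. Braunstein, Boundary conditions select the viscous operator on Riemannian hypersurfaces: formal analysis and rigorous thin-shell limits, arXiv:2605.20589.

\bibitem{Wir15} D. Wirosoetisno, Navier--Stokes equations on a rapidly rotating sphere, \emph{Discrete Contin. Dyn. Syst. Ser. B} 20 (2015), 1251--1259; arXiv:1308.1045.

\end{thebibliography}

\end{document}
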